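\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{B^2_{\C}}
\newcommand{\Gam}{\bar\Gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\begin{document}
\title[The Cartwright-Steger surface and its canonical curve]
{The Cartwright-Steger surface seen from its canonical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Key words: Cartwright-Steger surface, Albanese map, totally geodesic
curves. {\it Mathematics subject classification: 14J29, 14D06.}}
\maketitle

\noindent{\bf Abstract} {\it We give a short proof of the theorem of
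Cartwright, Koziarz and Yeung on the Albanese fibration, the Picard number and
the automorphisms of the Cartwright-Steger surface. Once the existence of the
surface is granted, every step can be checked by hand. The genus $19$ of the
Albanese fiber comes from four linear equations at the singular point of the
canonical curve.}

\section{Introduction}

While completing the enumeration of fake projective planes begun by Prasad and
Yeung \cite{PY}, Cartwright and Steger \cite{CS1,CS2} found a smooth compact
quotient $X=\Pi\backslash\B$ of the two-ball with Euler number $3$ and
$H_1(X,\Z)=\Z^2$. Its Albanese map is a fibration over an elliptic curve. The
basic geometry of $X$ was determined by Cartwright, Koziarz and Yeung
\cite{CKY}. Their results underlie later work on the bicanonical map
\cite{K2}, the equations of $X$ \cite{BY}, the stability of the fibration
\cite{KY} and a formula for the Albanese map \cite{Sz}. A construction of $X$
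by braid monodromy has recently been given in \cite{SS}.

The proof in \cite{CKY} depends on Magma. It uses a list of the torsion classes
of a maximal lattice, the incidences of seven totally geodesic curves at $111$
points, and presentations of the fundamental groups of three of these curves by
words in the generators of $\Pi$. The purpose of this article is to prove the
same theorem without any of these data.

\medskip
\noindent{\bf Main Theorem} (\cite{CKY}) {\it Let $\alpha:X\to T$ be the
Albanese map of the Cartwright-Steger surface, and let $\omega=e^{2\pi i/3}$.
\begin{itemize}
\item[(a)] A generic fiber of $\alpha$ has genus $19$.
\item[(b)] Every fiber of $\alpha$ is reduced.
\item[(c)] $T\cong\C/(\Z+\omega\Z)$.
\item[(d)] $X$ has Picard number $3=h^{1,1}(X)$. The immersed totally geodesic
curves $E$, $C_+$, $C_-$ of \S\ref{sec:E} and \S\ref{sec:C} form a basis of
$\NS(X)\otimes\Q$.
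\item[(e)] $\Aut(X)\cong\Z_3$. This group acts nontrivially on $T$, with three
fixed points, and has nine fixed points on $X$, three above each of those on
$T$. The three above one of them are of type $\frac13(1,1)$, and the remaining
six are of type $\frac13(1,2)$.
\end{itemize}}
\medskip

Part (d) is phrased in \cite{CKY} as generation of the N\'eron-Severi group.
The coefficients are rational there too: the three independent curves
$E_1,E_2,C$ of that paper satisfy $K_X\equiv\frac12(E_1+E_2)$.

The idea for (a) is to use a single curve. The surface contains a totally
geodesic curve $E\equiv K_X$ with normalization $y^3=x(x^4-1)$ and with a
quadruple point. At that point, the values of the holomorphic $1$-form of $X$ on
the four branches come from one linear form on a plane. This condition
determines the restriction of the $1$-form to $E$ up to a scalar, and the degree
of $E$ over $T$ can then be read off. The same equations give $\Aut(X)$. For (d)
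a parity argument replaces the computation of the intersection matrix, and for
(e) the Lefschetz formula replaces the search through torsion elements.

Several ingredients are known. The congruence description of $\Pi$ is due to
Cartwright and Steger (see \cite{CKY}, and also \cite{St}); we include a
verification. The $21$-fold cover $S$ used below is Stover's surface \cite{St},
studied further in \cite{DR,BY}. The three curves, their triangle groups, the
quadruple point and the relation $E\equiv K_X$ all appear in \cite{CKY}, and $E$
is used as a canonical curve in \cite{BY}; these facts are proved afresh here.
Lefschetz formulas were applied in this setting in \cite{K1,BY}. The proof of
(b) is a shortened form of the one in \cite{CKY}. That paper also mentions
independent work of Catanese, Keum, Stover and Toledo, which I have not seen.

Sections 1 and 2 contain the group theory and the construction of the curves.
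Part (d) is Theorem~\ref{th:picard}, parts (c) and (e) are
Theorems~\ref{th:torus} and~\ref{th:aut} with Proposition~\ref{prop:fix}, and
parts (a) and (b) are Theorems~\ref{th:genus} and~\ref{th:reduced}. The only
result about $X$ that we quote is its existence, Theorem~\ref{th:CS}. That
theorem was obtained by computer and is also the starting point of \cite{CKY}.

\section{Basic facts about the lattice}

\subsection{}
Put $\zeta=e^{\pi i/6}$, $r=\sqrt3$ and $\eps=(1+i)/2$. Let $\B$ be the ball of
negative lines $[z:w:1]$ for the Hermitian form $\diag(1,1,1-r)$, with origin
$O=[e_3]$. In these coordinates the generators of \cite{CS2} are
$v=\diag(i,1,1)$ and
\[
u=\begin{pmatrix}\zeta^2\eps&\zeta^2\eps&0\\
-\zeta^2\bar\eps&\zeta^2\bar\eps&0\\0&0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0&0\\0&-(1+r)\bar\eps&2\zeta\eps\\
0&(1+r)\eps&1+\bar\zeta\end{pmatrix}.
\]
All three are complex reflections, and $\det u=\det b=\omega$. We set
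$j=(uv)^2=\diag(\zeta,\zeta,1)$ and
$\Gam=\langle u,v,b,\zeta I\rangle/\langle\zeta I\rangle$.

\begin{theo}[\cite{CS1,CS2}; the covolume is from \cite{PY}]\label{th:CS}
The group $\Gam$ is a cocompact lattice in ${\rm PU}(2,1)$ with orbifold Euler
number $1/288$, in which
\[
u^3=v^4=b^3=1,\quad (uv)^2=(vu)^2,\quad vb=bv,\quad (buv)^3=(buvu)^2v=1.
\]
The subgroup $\Pi$ generated by
\[
a_1=vuv^{-1}j^4buvj^2,\quad a_2=v^2ubuv^{-1}uv^2j,\quad
a_3=u^{-1}v^2uj^9bv^{-1}uv^{-1}j^8
\]
is torsion-free, has index $864$, and has abelianization $\Z^2$.
\end{theo}

Thus $X=\Pi\backslash\B$ has $c_2=3$, $K_X^2=3c_2=9$ and $q=1$. It follows that
$p_g=1$, $b_2=5$ and $h^{1,1}=3$. The divisor $K_X$ is ample, and $X$ contains
no rational or elliptic curve. The Albanese map is onto a curve, so its fibers
are connected. We write $F$ for a generic fiber, $\eta$ for a nonzero
holomorphic $1$-form on $X$, and $\equiv$ for numerical equivalence.

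\subsection{}\label{sec:G}
Let $\F_9=\F_3[i]$, and let $G$ be the projective unitary group of the standard
Hermitian form on $\F_9^3$. It has order $6048$, and each element has a unique
representative of determinant $1$. We use the following standard facts
\cite[$U_3(3)$]{At}.
\begin{itemize}
\item[(G1)] The stabilizer of a non-isotropic point of $\PP^2(\F_9)$ is a
maximal subgroup. The subgroups of order $21$ are the normalizers of the Sylow
$7$-subgroups.
\item[(G2)] There are two classes of elements of order $3$: the $56$
transvections, with centralizer of order $108$, and the regular unipotent
elements, with centralizer of order $9$.
\item[(G3)] $G$ is doubly transitive on the $28$ isotropic points. Each of them
is the center of two mutually inverse transvections. Given two such points, some
element of $G$ fixes both and inverts their transvections.
\end{itemize}
A unitary matrix of determinant $1$ and trace $\lambda$ has characteristic
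polynomial $x^3-\lambda x^2+\bar\lambda x-1$. So its cube is $1$ if $\lambda=0$,
and its order is $7$ if $\lambda=1+i$.

Let $s$ and $t$ permute cyclically the orthonormal bases $(e_1,e_2,e_3)$ and
$(e_1,\eps(e_2+e_3),\eps(e_2-e_3))$ of $\F_9^3$:
\[
s=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix},\qquad
t=\begin{pmatrix}0&\bar\eps&-\bar\eps\\ \eps&-1&-1\\ \eps&1&1\end{pmatrix}.
\]
Then $\tr(st)=0$ and $\tr(s^{-1}t)=1+i$. Hence $H=\langle s,t\rangle$ is a
quotient of the $(3,3,3)$-triangle group $\Z^2\rtimes\Z_3$. The translations are
generated by the conjugates of $s^{-1}t$, which have order $7$ in $H$. Since
$49\nmid|G|$, the group $H$ is non-abelian of order $21$.

Let $W$ be the group of unitary $2\times2$ matrices over $\Z[i,\frac12]$. There
are $24$ unit vectors over this ring: eight with a zero coordinate, and sixteen
with both coordinates of the form $(\pm1\pm i)/2$. They reduce modulo $3$ to the
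$24$ unit vectors of $\F_9^2$. So $|W|=96$, and reduction identifies $W$ with
the unitary group of $\F_9^2$. The quotient $W/\langle i\rangle\cong S_4$ acts
on $\PP^1_\C$ as the rotation group of the octahedron with {\it vertices}
$0,\infty,\pm1,\pm i$. Any two elements of orders $3$ and $4$ generate $S_4$.
Therefore $uj^{-2}$, $v$ and $j^3$ generate the group $W\oplus1$ of block
matrices, which thus lies in $\Gam$.

\subsection{}
Reduction modulo $r$ sends $\Z[\zeta,\frac12]$ to $\F_9$, with $i\mapsto i$ and
$\zeta\mapsto-i$. It defines $\rho:\Gam\to G$, with $\rho(v)=\diag(i,1,1)$,
$\rho(j)=\diag(1,1,i)$ and
\[
\rho(u)=\begin{pmatrix}1+i&1+i&0\\-1+i&1-i&0\\0&0&1\end{pmatrix},\qquad
\rho(b)=\begin{pmatrix}1&0&0\\0&1-i&1-i\\0&-1-i&1+i\end{pmatrix}.
\]
There is also the character $\delta=\det^4:\Gam\to\langle\omega\rangle$.

\begin{lemm}\label{lem:cong}
The map $(\rho,\delta):\Gam\to G\times\langle\omega\rangle$ is onto, and $\Pi$
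is conjugate in $\Gam$ to the preimage of $H\times1$.
\end{lemm}

\begin{proof}
The group $\rho(W\oplus1)$ is the stabilizer of $[e_3]$, and $\rho(b)$ moves
$[e_3]$. So $\rho$ is onto by (G1). Moreover $\rho(j^4)=1$ and
$\delta(j^4)=\omega^2$, which proves the first assertion. Counting letters gives
$\delta(a_1)=\delta(a_2)=\delta(a_3)=1$. Multiplying out the three words gives
$\rho(a_1)=A_1$, $\rho(a_2)=A_2$ and $\rho(a_3)=A_2^{-1}$, where
\[
A_1=\begin{pmatrix}1&1+i&1\\-1+i&-i&-1\\-1&-i&-1+i\end{pmatrix},\qquad
A_2=\begin{pmatrix}-i&-1-i&i\\1&-1+i&-1\\-1+i&0&-1+i\end{pmatrix}.
\]
These matrices have determinant $1$ and traces $0$ and $1+i$, and
$A_1A_2=A_2^2A_1$. So $\rho(\Pi)$ has order $21$ and is conjugate to $H$. The
preimage of $\rho(\Pi)\times1$ contains $\Pi$ and has index $864$, so it equals
$\Pi$.
\end{proof}

From now on $\Pi$ is the preimage of $H\times1$. Let $\Pi_0=\ker(\rho,\delta)$
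and $S=\Pi_0\backslash\B$. Then $G\times\langle\sigma\rangle$ acts on $S$, where
$\sigma$ is induced by $j^4$. The map $S\to S/H=X$ is unramified, and
$K_S^2=189$. The automorphism of $X$ induced by $j^4$ is also written $\sigma$.

\section{Three totally geodesic curves}

\subsection{}
Let $D$ be an irreducible totally geodesic curve in a smooth compact two-ball
quotient. Its branches are smooth and pairwise transverse. If $D$ has geometric
genus $g$ and has $n_p$ branches at $p$, then
\begin{equation}\label{eq:geod}
K\cdot D=3(g-1),\qquad D^2=1-g+\sum_p n_p(n_p-1).
\end{equation}
Indeed, the Chern forms of the canonical bundles of the ball and of a geodesic
disc are $3$ and $2$ times that of the tautological bundle. This gives the first
formula, and adjunction gives the second.

Put $v'=(bu)v(bu)^{-1}$. The $i$-eigenvector of $\rho(v')$ is
$\rho(bu)e_1=(1+i,-i,-1)$, which is neither proportional nor orthogonal to
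$e_3$. So $\rho(v')$ moves $[e_3]$, and $v'$ moves $O$.

\begin{lemm}\label{lem:tri}
The group $\Delta=\langle j,b\rangle$ acts on the mirror $M$ of $v$ as a
$(2,3,12)$-triangle group, with kernel $\langle v\rangle$. The group
$\Delta'=\langle j,v'\rangle$ centralizes $u$ and acts on its mirror $M'$ as a
$(2,4,12)$-triangle group, with kernel $\langle u\rangle$.
\end{lemm}

\begin{proof}
The element $j$ commutes with $u$ and $v$, and $uvu=jv^{-1}$. So the last
relation of Theorem~\ref{th:CS} says that $(jb)^2=v$, or that $j^{-1}=buvub$.
For $c=vuvbuv$ we have $bub\,c=(buv)^3=1$ and
$ubu\,c=u(bjb)uv=j^{-1}(uv)^2=1$. Hence $bub=ubu$. Thus conjugation by $bu$
takes the commuting pair $(b,v)$ to $(u,v')$. Also $j^{-1}=v'\,bu^2b$ and
$(bu^2b)^2=b(ubu)^{-1}b=u^{-1}$, so $(jv')^2=u$.

On $M$, the elements $j$ and $b$ are rotations through $2\pi/12$ and
$\pm2\pi/3$ about distinct points, and $jb$ is a half-turn. Their centers
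therefore form a triangle with angles $\pi/12,\pi/3,\pi/2$, and they generate
its triangle group. The defining relations of that group hold in
$\Delta/\langle v\rangle$, so the kernel is $\langle v\rangle$. The same
argument applies to $\Delta'$, since $v'$ rotates $M'$ through $\pm2\pi/4$.
\end{proof}

\subsection{}\label{sec:E}
Let $E\subset X$ be the image of $M=\{z=0\}$. Let
$\hat E=(\Delta\cap\Pi_0)\backslash M$, and let $\nu:\hat E\to X$ be the natural
immersion. The vector $\partial/\partial w$ at $O$ gives a tangent vector to
$\hat E$, and one to $S$. We denote both by $\partial$.

The elements $\rho(v),\rho(j),\rho(b)$ are of the form $1\oplus k$, where $k$ is
respectively the scalar $-i$, of order $4$ in $S_4$, and of order $3$ in $S_4$.
So $\rho(\Delta)=1\oplus W$. As $j^4\in\Delta$, the curve $\hat E$ is a Galois
cover of the $(2,3,12)$-orbifold with group $S_4\times\langle\sigma\rangle$. By
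the Riemann-Hurwitz formula it has genus $4$. We let $k\in W$ act on $\hat E$
through $1\oplus k\in G$.

\begin{lemm}\label{lem:model}
The curve $\hat E$ is $y^3=x_1x_2(x_2^4-x_1^4)$ in $\PP(1,1,2)$. Here $\sigma$
multiplies $y$ by $\omega$, an element $k\in W$ acts linearly on $(x_1,x_2)$ and
divides $y$ by $\det k$, and the image of $O$ lies above $(1:0)$.
\end{lemm}

\begin{proof}
The nontrivial point stabilizers are the conjugates of $\langle j\rangle$,
$\langle b\rangle$ and $\langle jb\rangle$, and only those of the first kind
contain $\sigma$. So $\sigma$ has $72/12=6$ fixed points, all with multiplier
$\omega$, and $\hat E/\sigma\cong\PP^1$. All faithful actions of $S_4$ on
$\PP^1$ are conjugate, so we may assume that $k$ acts by its matrix. The six
branch points form an orbit, so they are the vertices. This gives the equation.

The sextic is multiplied by $\det k$ under $k$. It is enough to check this on the
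generators $\diag(i,1)$ and
$\eps\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ of $W$. Since
$(\det k)^4=1$, the stated formula lifts the action of $S_4$ to $\hat E$. The
lift is unique because $S_4$ has no character of order $3$. Finally,
$k=\diag(i,1)$ acts as $j^3v^{-1}=\diag(1,i,1)$, so it multiplies $\partial$ by
$i$. In the model its multiplier is $i$ above $(1:0)$ and $-i$ above $(0:1)$.
\end{proof}

We use the coordinate $x=x_2/x_1$, so that $\hat E$ is $y^3=x(x^4-1)$, and we
identify each vertex with the point of $\hat E$ above it.

Let $O_1\in X$ be the image of $s\cdot\Pi_0O\in S$. We identify $T_{O_1}X$ with
$T_O\B=\C^2$ by means of $s$.

\begin{prop}\label{prop:E}
Let $k$, with columns $k_1,k_2$, be one of the matrices
\begin{equation}\label{eq:four}
\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\eps\begin{pmatrix}1&1\\1&-1\end{pmatrix},\quad
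\eps\begin{pmatrix}1&1\\-1&1\end{pmatrix}.
\end{equation}
Then $\nu$ sends the vertex $[k_1]$ to $O_1$, and
\begin{equation}\label{eq:tangent}
d\nu(k_*\partial)=k_2.
\end{equation}
Moreover $E\equiv K_X$, the curve $\hat E$ is the normalization of $E$, and the
only singularity of $E$ is an ordinary quadruple point at $O_1$.
\end{prop}

\begin{proof}
View $k_1,k_2$ in the span of $e_2,e_3$. The matrix $1\oplus k$ has columns
$(e_1,k_1,k_2)$, and $s(k\oplus1)$ has columns $(k_1,k_2,e_1)$. By the definition
of $s$ and $t$,
\[
h(1\oplus k)=s(k\oplus1)\qquad\text{for }h=s,\ s^{-1},\ t,\ t^{-1}
\text{ respectively}.
\]
Apply both sides to $\partial$ and project to $X=S/H$. Since $k\oplus1$ fixes $O$
with differential $k$, we obtain \eqref{eq:tangent}.

Thus the vertices $0,\infty,1,-1$ give four branches of $E$ at $O_1$, with slopes
$\infty,0,-1,1$. The geometric genus $g$ of $E$ is at most $4$, so
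\eqref{eq:geod} gives $K_X\cdot E\le9$ and $E^2\ge-3+12=9$. The Hodge index
theorem gives $9E^2\le(K_X\cdot E)^2$. Hence equality holds throughout: $g=4$,
there are no further singular branches, and $E\equiv K_X$.
\end{proof}

Let $O_2,O_3$ be the images of the vertices $\pm i$. Then $O_1,O_2,O_3$ are
distinct, and they are the only fixed points of $\sigma$ on $E$. They are images
of points of the orbit $G\cdot\Pi_0O$, and $\sigma$ commutes with $G$ on $S$. So
$d\sigma=\omega I$ at each of them.

\subsection{}\label{sec:C}
The element $\rho(u)$ is a transvection. Its axis contains nine non-isotropic
points, among them $[e_3]$, and $\rho(\Delta')$ permutes these. The element
$\rho(j)$ fixes $[e_3]$ and acts on the other eight by two $4$-cycles, while
$\rho(v')$ moves $[e_3]$. As $5\nmid|G|$, the action is transitive. The
stabilizer of $[e_3]$ contains $\rho(u)$ and $\rho(j)$, so
$|\rho(\Delta')|\ge9\cdot12$. By (G2), $\rho(\Delta')$ is the whole centralizer
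of $\rho(u)$.

Let $C\subset S$ be the image of $M'$. It is stable under $\sigma$ and under this
centralizer. So to each transvection $\tau=h\rho(u)h^{-1}$ we may attach the
curve $C_\tau=hC$. The automorphism $\tau\sigma^2$, conjugate to that induced by
$u$, fixes $C_\tau$ pointwise with normal multiplier $\omega$. Hence $C_\tau$ is
smooth and determines $\tau$. By Lemma~\ref{lem:tri}, the unramified cover
$(\Delta'\cap\Pi_0)\backslash M'$ of $C$ has degree $108$ over the
$(2,4,12)$-orbifold, so its genus is $10$. Thus $g(C)-1$ divides $9$, and
\eqref{eq:geod} gives
\begin{equation}\label{eq:C}
C_\tau^2<0,\qquad 7\nmid K_S\cdot C_\tau.
\end{equation}

Let $\tau_0$ be the transvection $a\mapsto a+i(a_1+a_2+a_3)(1,1,1)$ of $\F_9^3$.
It commutes with $s$. We define $C_\pm\subset X$ to be the image of
$C_{\tau_0^{\pm1}}$. In other words, $C_\pm$ is the image of the mirror of any
conjugate of $u$ that reduces to $\tau_0^{\pm1}$.

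\section{The Picard number}

\begin{theo}\label{th:picard}
The classes of $E,C_+,C_-$ are linearly independent. Consequently $X$ has Picard
number $3=h^{1,1}(X)$.
\end{theo}

\begin{proof}
The $H$-conjugates of $\tau_0$ are seven transvections with distinct centers.
Let $\Omega$ be the set of these centers. For each isotropic point $p$ choose a
transvection $\tau_p$ with center $p$, taking the $H$-conjugate of $\tau_0$ when
$p\in\Omega$. In $\NS(S)\otimes\Q$ put
\[
D^-_p=C_{\tau_p}-C_{\tau_p^{-1}},\qquad
D^+_p=C_{\tau_p}+C_{\tau_p^{-1}}-\frac{2K_S\cdot C}{189}\,K_S.
\]
These classes are orthogonal to $K_S$. By \eqref{eq:C}, $(D_p^-)^2$ is negative
and $(D_p^+)^2$ is not an integer, so neither is zero. By (G3) we have
$D^-_p\cdot D^+_{p'}=0$ for all $p,p'$. Also by (G3), for each sign the numbers
$(D_p^\pm)^2$ and $m^\pm=|D^\pm_p\cdot D^\pm_{p'}|$ do not depend on $p\ne p'$.

Let $D^\pm=\sum_{p\in\Omega}D_p^\pm$, and suppose that $D^\pm\equiv0$ for one of
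the signs. Intersecting with $D^\pm_{p'}$ for some $p'\notin\Omega$, we get seven
numbers of absolute value $m^\pm$ whose sum is zero. Seven is odd, so $m^\pm=0$.
But then $(D^\pm)^2=7(D_p^\pm)^2\ne0$, a contradiction.

So $K_S,D^+,D^-$ are nonzero and pairwise orthogonal. The intersection form is
definite on $K_S^\perp$, so they are independent. They lie in the span of the
pullbacks of $E,C_+,C_-$.
\end{proof}

\section{Fixed points and the Albanese torus}

\subsection{}
A fixed point of $\sigma$ on $X$ lifts to a point of $\B$ fixed by a unique
element $\pi j^4$ with $\pi\in\Pi$. The class of $\rho(\pi)$ in
$H/[H,H]\cong\langle s\rangle$ does not depend on the lift. We call it the
{\it label} of the fixed point. The points $O_1,O_2,O_3$ have label $1$, because
they lift to fixed points of $\sigma$ on $S$.

\begin{prop}\label{prop:fix}
Besides $O_1,O_2,O_3$, the automorphism $\sigma$ has exactly six fixed points.
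They are of type $\frac13(1,2)$; three have label $s$ and three have label
$s^{-1}$. Moreover $\sigma^*\eta=\omega\eta$.
\end{prop}

\begin{proof}
The element $J=buv$ has order $3$ in $\Gam$. Its entry $J_{13}$ is zero, while
$J_{12}$ and $J_{23}$ are nonzero modulo $r$. So $J-\lambda I$ has rank at least
$2$ for every $\lambda$, both over $\C$ and modulo $r$. Hence $\rho(J)$ is regular
unipotent, and $J$ has three distinct eigenvalues, namely the cube roots of
$\det J=\zeta^{11}$. It therefore fixes a single point $Q\in\B$, with tangent
eigenvalues $\omega,\omega^2$.

An element of $\Gam$ that fixes $Q$ and commutes with $J$ is a power of $J$.
Indeed, its matrix shares an eigenvector with $J$, so the two commute as
matrices. It is then an element of finite order in the field
$\Q(\zeta)[J]\cong\Q(e^{2\pi i/36})$, whose roots of unity are the powers of $J$.

Consider the $\gamma\in\Gam$ for which $J_\gamma=\gamma J\gamma^{-1}$ reduces to
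$s$. By (G2), $\rho(\gamma)$ takes nine values. Since $\delta(J)=\delta(j^4)$, we
have $J_\gamma\in\Pi j^4$. So $\Pi\gamma Q$ is a fixed point of type
$\frac13(1,2)$ with label $s$. Suppose that $\gamma'$ is another such element and
$\gamma'Q=\pi\gamma Q$ with $\pi\in\Pi$. Then $J_{\gamma'}=\pi J_\gamma\pi^{-1}$.
Hence $\rho(\pi)$ lies in the centralizer $\langle s\rangle$ of $s$ in $H$, and
$\gamma^{-1}\pi^{-1}\gamma'\in\langle J\rangle$. It follows that
$\rho(\gamma')\in\langle s\rangle\rho(\gamma)$. We thus obtain at least $9/3=3$
fixed points with label $s$, and likewise three with label $s^{-1}$.

A curve of fixed points would meet the ample curve $E$ at one of the isolated
fixed points $O_1,O_2,O_3$. So all fixed points are isolated, and by the
Lefschetz formula their number is
\[
2-2\tr(\sigma^*|H^1(X,\Q))+\tr(\sigma^*|H^2(X,\Q))\le2+2+5=9.
\]
We have therefore found them all, and $\sigma$ acts trivially on $H^2$. If
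$\sigma^*\eta=\lambda\eta$, the holomorphic Lefschetz formula \cite{AB} reads
\[
1-\bar\lambda+1=\sum_{\sigma(p)=p}\frac1{\det(I-d\sigma_p)}
=\frac3{(1-\omega)^2}+\frac63=2-\bar\omega.
\]
Hence $\lambda=\omega$.
\end{proof}

\subsection{}
Write $T=\C/\Lambda$, where $\Lambda$ is the period lattice of $\eta$. Let
$\tilde\alpha:\B\to\C$ be the primitive of $\eta$ vanishing at $O$. Then
$\tilde\alpha\circ j^4=\omega\tilde\alpha$, and
$\tilde\alpha\circ\pi=\tilde\alpha+\ell(\pi)$ for $\pi\in\Pi$, where
$\ell:\Pi\to\Lambda$ is the abelianization map.

\begin{theo}\label{th:torus}
We have $T\cong\C/(\Z+\omega\Z)$, and $\sigma$ acts on $T$ as multiplication by
$\omega$. Its three fixed points can be named $p_0,p_1,p_{-1}$ so that the fixed
points of $X$ with label $s^n$ lie above $p_n$.
\end{theo}

\begin{proof}
The lattice $\Lambda$ is stable under $\omega$, so it is free of rank one over
$\Z[\omega]$. The fixed points on $T$ form the group
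$(1-\omega)^{-1}\Lambda/\Lambda$, of order $3$. The surjection $\Pi\to H/[H,H]$
is invariant under conjugation by $j^4$, because $\rho(j^4)=1$. So it induces,
through $\ell$, an isomorphism $\Lambda/(1-\omega)\Lambda\cong H/[H,H]$. If
$\pi j^4$ fixes $p\in\B$, then $(1-\omega)\tilde\alpha(p)=\ell(\pi)$. Hence the
image of $p$ in $T$ and the label determine each other.
\end{proof}

\section{Geometry of the Albanese fibers}

\subsection{}
The holomorphic forms on $\hat E$ are spanned by $dx/y$ and the $x^n\,dx/y^2$,
$n=0,1,2$. Those on which $\sigma$ acts by $\omega$ are therefore
\[
\theta_q=q(x_1,x_2)\,\frac{x_1\,dx_2-x_2\,dx_1}{y^2},
\]
where $q$ is a quadratic form. By Lemma~\ref{lem:model}, pulling back by $k\in W$
replaces $q$ by $(q\circ k)/\det k$. Put
\[
q_1=-2x_1x_2,\qquad q_2=x_1^2-x_2^2,\qquad q_3=i(x_1^2+x_2^2).
\]
The $\pm q_n$ are the six forms of discriminant $4$ that vanish at a pair of
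opposite vertices. The action of $W$ preserves the discriminant, and in the basis
$q_1,q_2,q_3$ it is the action of $S_4$ by all signed permutation matrices of
determinant $1$.

\begin{lemm}\label{lem:form}
After scaling $\eta$, we have $\nu^*\eta=\theta_{q_1+q_2+q_3}$. The kernel of
$\eta$ at $O_1$ is the line of slope $i$.
\end{lemm}

\begin{proof}
By Proposition~\ref{prop:fix}, $\nu^*\eta=\theta_q$ for some
$q=c_0x_1^2+c_1x_1x_2+c_2x_2^2$. Here $q\ne0$, since the ample curve $E$ lies in
no fiber. Up to a nonzero constant independent of $k$, the value of $\theta_q$ on
$k_*\partial$ is $q(k_1)/\det k$. So \eqref{eq:tangent} gives
\[
q(k_1)=\det(k)\,\xi(k_2)
\]
for the four matrices \eqref{eq:four}, where $\xi$ is a nonzero constant times
$\eta_{O_1}$. The first two matrices give $\xi(0,1)=c_0$ and $\xi(1,0)=-c_2$. The
last two then give
\[
c_0+c_1+c_2=(1+i)(c_0+c_2),\qquad c_0-c_1+c_2=(1+i)(c_0-c_2).
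\]
Hence $c_2=ic_0$ and $c_1=(i-1)c_0$. In particular $\xi(1,i)=0$. Taking
$c_0=1+i$ gives $q=q_1+q_2+q_3$.
\end{proof}

\begin{theo}\label{th:genus}
We have $K_X\cdot F=36$, so that $F$ has genus $19$.
\end{theo}

\begin{proof}
Let $T_0$ be the elliptic curve $V^3=U(U-1)$, with origin $(U,V)=(1,0)$. The map
$f_1=(x^4,xy):\hat E\to T_0$ has degree $4$, and $f_1^*(dU/V^2)=4x\,dx/y^2$. Write
$T_0=\C/\Lambda_0$, with a coordinate $z$ such that $f_1^*dz=\theta_{q_1}$. Put
$\Lambda'=(1-\omega)^{-1}\Lambda_0$. Then $\Lambda'/\Lambda_0$ consists of the
three fixed points $U=1,0,\infty$ of $V\mapsto\omega V$.

Composing $f_1$ with elements of $W$ gives maps $f_2,f_3$ of degree $4$ with
$f_n^*dz=\theta_{q_n}$. Each $f_n$ sends the two zeros of $q_n$ to the two nonzero
points of $\Lambda'/\Lambda_0$, and the other four vertices to $0$. Let
$f=f_1+f_2+f_3$, so that $f^*dz=\nu^*\eta$. The forms $\theta_{q_n}$ are
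orthogonal in $L^2$, because the diagonal sign changes act on them by distinct
characters. Hence $\deg f=12$, and the composite $\hat E\to\C/\Lambda'$ has
degree $36$.

We now compare $\Lambda$ with $\Lambda'$. Since $E$ is ample, $X\setminus E$ is
affine, and so $H_1(E,\Z)\to H_1(X,\Z)$ is onto (Lefschetz). Thus $\Lambda$ is
generated by the integrals of $f^*dz$ along paths in $\hat E$ with endpoints
among the vertices $0,\infty,\pm1$. The map $f$ sends these vertices into
$\Lambda'/\Lambda_0$, and $f(0)\ne f(\infty)$. Therefore
\[
\Lambda\subset\Lambda',\qquad \Lambda\not\subset\Lambda_0=(1-\omega)\Lambda'.
\]
So $\Lambda=\lambda\Lambda'$ for some $\lambda\in\Z[\omega]$ whose norm $N$ is
prime to $3$. Comparing areas gives $K_X\cdot F=E\cdot F=36/N$. This number is
$2g(F)-2$, so $N$ divides $18$. As $2$ is not a norm from $\Z[\omega]$, we
conclude that $N=1$.
\end{proof}

\subsection{}
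The value of $K_X\cdot F$ rules out multiple components.

\begin{theo}\label{th:reduced}
Every fiber of $\alpha$ is reduced.
\end{theo}

\begin{proof}
The divisor of zeros of $\eta$ is $Z=\sum(m_D-1)D$, where $D$ runs over the
components of fibers and $m_D$ is the multiplicity. The form $\eta$ gives a
section of $\Omega^1_X(-Z)$ with finitely many zeros, so
\[
0\le c_2(\Omega^1_X(-Z))=3-K_X\cdot Z+Z^2.
\]
By Zariski's lemma \cite[III.8.2]{BHPV}, $Z^2\le0$, so $K_X\cdot Z\le3$. Suppose
that $Z$ has a component $D$. If $D^2=0$, then $m_DD$ is a whole fiber and
$K_X\cdot Z\ge36(1-1/m_D)\ge18$, which is impossible. So $D^2<0$, and
$K_X\cdot D=2p_a(D)-2-D^2\ge3$. This forces $Z=D$, and then
$3-K_X\cdot Z+Z^2<0$, a contradiction.
\end{proof}

\subsection{}
It remains to show that $X$ has no further automorphisms.

\begin{theo}\label{th:aut}
The curve $E$ is the unique canonical curve of $X$, and
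$\Aut(X)=\langle\sigma\rangle$.
\end{theo}

\begin{proof}
The group $H^2(X,\Z)$ is torsion-free, so $E-K_X$ is a $\sigma$-invariant element
of ${\rm Pic}^0(X)\cong{\rm Pic}^0(T)$. Hence there is a meromorphic $2$-form with
divisor $E+m\,\alpha^*(p_1-p_{-1})$ for some $m\in\{0,1,2\}$. This form is an
eigenvector of $\sigma$. A fixed point above $p_{\pm1}$ lies off $E$ and has
$\det d\sigma=1$, so the eigenvalue computed there is $\omega^{\pm m}$. Thus
$m=0$. Since $p_g=1$, the first assertion follows.

The finite group $\Aut(X)$ therefore preserves $E$ and fixes $O_1$. It acts
faithfully on $T_{O_1}X$, where $\sigma$ is scalar, so $\sigma$ is central. Let
$\phi\in\Aut(X)$. We describe in two ways how $\phi$ permutes the four branches
at $O_1$. They fall into the pairs $\{0,\infty\}$ and $\{1,-1\}$, whether they are
named by vertices or by slopes.

On $\PP(T_{O_1}X)$, the map $\phi$ preserves the square $0,1,\infty,-1$. By
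Lemma~\ref{lem:form} it also fixes the pole $i$. So it rotates the square. In
particular it cannot act as an involution exchanging the two pairs.

On $\hat E/\sigma$, the map $\phi$ preserves the six vertices, so it acts as an
element of $S_4$. This element preserves the pair $\pm i$, hence the line
$\C q_3$. By Lemma~\ref{lem:form} it also preserves $\C(q_1+q_2+q_3)$. The only
nontrivial such element is $(q_1,q_2,q_3)\mapsto(-q_2,-q_1,-q_3)$, and this is an
involution exchanging the two pairs.

Hence $\phi$ acts trivially on $\hat E/\sigma$. Some $\phi\sigma^n$ is then the
identity on $E$, therefore on $T_{O_1}X$, and therefore on $X$.
\end{proof}

This completes the proof of the Main Theorem.

\end{document}
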